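\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QHS}{$\Q$HS$^3$}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\mca}{\mathcal}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[On Kida's formula for links]{On Kida's formula for links \\ and Euler characteristics modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
J.~Ueki proved an analogue of Kida's formula for branched $\Zp$-covers of rational homology 3-spheres. We give a short, self-contained proof that runs parallel to the usual proof of the Riemann--Hurwitz formula. Its key point is that $1-\lambda$ is the Euler characteristic of the mod $p$ chain complex of the tower, which we read off from two consecutive layers. The argument treats all $p$-power degrees at once and needs neither Iwasawa modules, Tate cohomology, nor genus theory. It also shows that one hypothesis of the original theorem can be dropped.
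\end{abstract}

\footnote[0]{keywords: link, branched cover, Iwasawa invariants, Kida's formula, Euler characteristic, arithmetic topology.}

\section{Introduction}
Knots in 3-manifolds behave in many ways like primes in number rings (\cite{Mor12}). Fix a prime number $p$. The counterpart of a $\Zp$-extension is a tower of cyclic branched covers of degrees $p^n$. If its layers are rational homology 3-spheres (\QHS), then the growth of their homology defines Iwasawa invariants $\lambda$, $\mu$, and $\nu$ (\cite{HMM06}, \cite{KM08}, \cite{Uek17}). Ueki (\cite{Uek17}, Theorem 7.1) showed that $\lambda$ satisfies an analogue of Kida's formula (\cite{Kid80}). His proof, the only one we know of, is modelled on Iwasawa's (\cite{Iwa81}). It combines Sakuma's exact sequence, the structure theory of $\Zp[[T]]$-modules, relative genus theory (\cite{Uek16}), the Tate cohomology of 2-cycles, the $p$-adic representations of $\Z/p\Z$, and an induction on the degree. In this paper we replace all of these by a count of Euler characteristics.

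The paper is arranged as follows. Section 2 recalls the definitions, which are all that we take from \cite{Uek17}. In Section 3, we attach to a tower $\wt{M}$ a chain complex $D(\wt{M})$ of $\Fp$-vector spaces and prove:

\medskip\noindent
\textbf{Proposition \ref{Euler}.} \emph{The homology of $D(\wt{M})$ is finite if and only if $\mu_{\wt{M}}=0$. In this case, $\chi(D(\wt{M}))=1-\lambda_{\wt{M}}$.}
\medskip

Section 4, which is not needed for the proofs, describes the classical model and the earlier work to which our argument is indebted. In Section 5, we deduce Ueki's theorem, without his assumption that no component of the branch link is inert in $f_0$:

\begin{mainthm}
Let $f:\wt{N}\to\wt{M}$ be an equivariant Galois morphism of $p$-power degree between branched $\Zp$-covers of \QHS. Assume that the branch link $\ol{S}$ of $f_0$ is infinitely inert in $\wt{M}$ and that $\mu_{\wt{M}}=0$. Then $\mu_{\wt{N}}=0$ and
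$$\lambda_{\wt{N}}-1=\deg(f)(\lambda_{\wt{M}}-1)+\sum_{w\subset\mca{S}}(e_w-1).$$
Here $\mca{S}$ is the inverse limit of the preimages of $\ol{S}$ in $\wt{N}$, and $e_w$ is the branch index of a component $w$.
\end{mainthm}

\section{Branched $\Zp$-covers and their morphisms}
In this section, we fix notation. All 3-manifolds are closed, connected, and oriented, and all branched covers are branched over links.

\subsection{Branched $\Zp$-covers}\label{covers}
A \emph{branched $\Zp$-cover} $\wt{M}=\{h_n:M_n\to M\}_n$ is an inverse system of cyclic covers of degrees $p^n$ branched over a fixed link $L$. By covering space theory, it is given by a homomorphism $\tau:H_1(M-L)\to\Zp$ that is nonzero mod $p$: the map $h_n$ is the Fox completion (\cite{Fox57}) of the cover defined by $\tau\bmod p^n$. We write $t$ for the deck transformation corresponding to $1\in\Zp$, and $A_n$ for the preimage in $M_n$ of a subset $A\subset M$.

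We discard the components of $L$ whose meridians are killed by $\tau$. The stabilizer of a point of $L_n$ is generated by the image of a meridian, so it is nontrivial for $n\gg0$. It then contains the unique subgroup of order $p$. Thus
\begin{equation}\label{fix}
t^{p^{n-1}}\text{ fixes $L_n$ pointwise for }n\gg0.
\end{equation}

A link is \emph{infinitely inert} in $\wt{M}$ if each component $K$ is unbranched and finitely decomposed, that is, $K\subset M-L$ and $\tau(K)\neq0$. The components of $K_n$ correspond to the cosets of $\langle\tau(K)\rangle$ in $\Z/p^n\Z$. Hence for $n\gg0$ their number is the index
$$c(K):=(\Zp:\tau(K)\Zp),$$
and each of them covers a component of $K_{n-1}$ with degree $p$.

We call $\wt{M}$ a cover \emph{of \QHS} if every $H_1(M_n)$ is finite. Then $L\neq\emptyset$, since $\tau$ cannot factor through $H_1(M)$. Put $a_n=\log_p\#H_1(M_n;\Zp)$. The \emph{Iwasawa invariants} are defined by $a_n=\lambda_{\wt{M}}n+\mu_{\wt{M}}p^n+\nu_{\wt{M}}$ for $n\gg0$. We do not need to know that such a formula always holds. We use only that \emph{$\mu_{\wt{M}}=0$ means that $a_n-a_{n-1}$ is eventually constant, the constant being $\lambda_{\wt{M}}$.}

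\subsection{Equivariant Galois morphisms}\label{morphisms}
Let $\wt{N}=\{h'_n:N_n\to N\}_n$ be a second branched $\Zp$-cover. An \emph{equivariant Galois morphism} $f:\wt{N}\to\wt{M}$ is a family of Galois branched covers $f_n:N_n\to M_n$, commuting with the transition maps, such that the natural maps $\Gal(f_n)\to G:=\Gal(f_0)$ are isomorphisms. Its degree is $\#G$.

Suppose that the branch link $\ol{S}$ of $f_0$ is disjoint from $L$. Near each point of $M$, one of $f_0$ and $h_n$ is unbranched, so $N\times_M M_n$ is a branched cover of $M_n$. The map $(h'_n,f_n):N_n\to N\times_M M_n$ is $G$-equivariant over $M_n$, hence bijective on generic fibers. By the uniqueness of Fox completions,
\begin{equation}\label{pullback}
N_n=N\times_M M_n.
\end{equation}
In particular, $\wt{N}$ is branched over $L'=f_0^{-1}(L)$ and is defined by $\tau'=\tau\circ f_{0*}$. The group $G\times\Z/p^n\Z$ acts on $N_n$ with quotient $M$, and acts freely away from the preimage of $L\cup\ol{S}$.

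\section{Iwasawa invariants and Euler characteristics}
In this section, we express the Iwasawa invariants through chains mod $p$. For a bounded complex $E$ of $\Zp$-modules, put $b_i(E)=\log_p\#H_i(E)$, allowing the value $\infty$. If the homology is finite, put $\chi(E)=\sum_i(-1)^ib_i(E)$. When two complexes in a short exact sequence have finite homology, so does the third, and $\chi$ is additive.

\subsection{Complexes over discrete valuation rings}
\begin{lem}\label{DVR}
Let $R$ be a discrete valuation ring with residue field $\Fp$, let $x\in R$ have valuation $m\geq1$, and let $E$ be a bounded complex of finite free $R$-modules. Suppose that $b_i(E)<m$ for all $i$, or that $b_i(E/xE)<m$ for all $i$. Then
$$b_i(E/xE)=b_i(E)+b_{i-1}(E)\quad\text{for all }i.$$
\end{lem}

\begin{proof}
Multiplication by $x$ on $E$ gives exact sequences
$$0\to H_i(E)/xH_i(E)\to H_i(E/xE)\to\ker\bigl(x\mid H_{i-1}(E)\bigr)\to0.$$
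Under either hypothesis, the left term has order less than $p^m$. Now $H_i(E)$ is a direct sum of cyclic modules, and a summand not killed by $x$ would contribute $R/xR$, of order $p^m$, to that term. So $x$ kills every $H_i(E)$, and the formula follows.
\end{proof}

\subsection{Chains of branched $\Zp$-covers}
Let $\wt{M}$ be a branched $\Zp$-cover of \QHS. Take any triangulation of $M$ in which $L$ is a subcomplex. Lift its oriented simplices to a cell decomposition of each $M_n$, and write $C_*$ for cellular chains.

\begin{dfn}
We put $D(\wt{M})=\varprojlim_n C_*(M_n,L_n;\Fp)$, the limit being taken along the push-forward maps.
\end{dfn}

For each simplex not contained in $L$, choose a compatible system of lifts. These lifts form a basis of $C_*(M_n,L_n;\Zp)$ over $\Zp[t]/(t^{p^n}-1)$. Hence they form a finite basis of $D(\wt{M})$ over the discrete valuation ring
$$\varprojlim_n\Fp[t]/(t^{p^n}-1)=\Fp[[T]],\qquad T=t-1,$$
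and $D(\wt{M})/T^{p^n}D(\wt{M})=C_*(M_n,L_n;\Fp)$.

\begin{prop}\label{Euler}
The homology of $D(\wt{M})$ is finite if and only if $\mu_{\wt{M}}=0$. In this case, $\chi(D(\wt{M}))=1-\lambda_{\wt{M}}$.
\end{prop}

\begin{proof}
Write $D=D(\wt{M})$. For $n\gg0$, put $\gamma=t^{p^{n-1}}$ and $m=p^{n-1}(p-1)$. Let $\Phi=1+\gamma+\dots+\gamma^{p-1}$ be the $p^n$-th cyclotomic polynomial in $t$. Define $E_n$ by the exact sequence
\begin{equation}\label{layer}
0\to E_n\to C_*(M_n;\Zp)\to C_*(M_{n-1};\Zp)\to0,
\end{equation}
so that $E_n=(\gamma-1)C_*(M_n;\Zp)$. By \eqref{fix}, $\gamma$ fixes the cells of $L_n$, and it permutes the other cells in orbits of length $p$. So the kernel of $\gamma-1$ is $C_*(L_n;\Zp)+\Phi C_*(M_n;\Zp)$, and
\begin{equation}\label{cyclo}
E_n\cong C_*(M_n,L_n;\Zp)/\Phi C_*(M_n,L_n;\Zp).
\end{equation}
Thus $E_n$ is finite free over $\Zp[t]/(\Phi)=\Zp[\zeta_{p^n}]$. This is a discrete valuation ring with residue field $\Fp$, in which $p$ has valuation $m$. Since $\Phi\equiv T^m\pmod p$ and $m\leq p^n$, we obtain
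\begin{equation}\label{common}
E_n/pE_n\cong D/T^mD.
\end{equation}

Next we compute $H_*(E_n)$. As $M_n$ is connected and $L_n\neq\emptyset$, \eqref{cyclo} gives $H_0(E_n)=0$. As $M_n$ and $M_{n-1}$ are \QHS's, their $H_2$ vanish. The map between their $H_3$ is multiplication by the degree $p$. The long exact sequence of \eqref{layer} therefore gives
\begin{equation}\label{betti}
(b_0,b_1,b_2,b_3)(E_n)=(0,\ a_n-a_{n-1},\ 1,\ 0).
\end{equation}

Suppose now that $\mu_{\wt{M}}=0$ or that $H_*(D)$ is finite. Then for one of $E_n$ and $D$, the numbers $b_i$ are bounded independently of $n$, and so are less than $m/2$ for $n\gg0$. Lemma \ref{DVR}, applied to that complex, shows that the common reduction \eqref{common} has all $b_i<m$. Hence the lemma applies to both complexes, and
$$b_i(E_n)+b_{i-1}(E_n)=b_i(D)+b_{i-1}(D).$$
By induction on $i$, we get $b_i(E_n)=b_i(D)$ for all $i$ and all $n\gg0$. By \eqref{betti}, $H_*(D)$ is finite and $a_n-a_{n-1}$ is eventually equal to $b_1(D)$. So $\mu_{\wt{M}}=0$, $\lambda_{\wt{M}}=b_1(D)$, and $\chi(D)=1-\lambda_{\wt{M}}$.
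\end{proof}

\section{The Riemann--Hurwitz formula and earlier work}
In this section, we describe the background of the proof. Let $\Sigma'\to\Sigma$ be a branched cover of degree $d$ of compact Riemann surfaces, with branch set $\ol{B}\subset\Sigma$ and preimage $B\subset\Sigma'$. Counting the cells outside these sets gives
$$\chi(\Sigma')-\#B=d\,(\chi(\Sigma)-\#\ol{B}).$$
Together with $\sum_{w\in B}e_w=d\,\#\ol{B}$, this is the Riemann--Hurwitz formula. We will repeat this argument through the following dictionary.

\begin{center}
\begin{tabular}{|c||c|}
\hline
Riemann surface $\Sigma$ of genus $g$ & branched $\Zp$-cover $\wt{M}$ with $\mu=0$\\
\hline
cellular chain complex & $D(\wt{M})$\\
$\chi=2-2g$ & $\chi=1-\lambda$\\
point & solenoid over an infinitely inert knot\\
$d$ cells over each cell & $d$ composition factors of $\Fp[G]$\\
\hline
\end{tabular}
\end{center}

For number fields, the formula is due to Kida (\cite{Kid80}), and further proofs were given by Iwasawa (\cite{Iwa81}) and Sinnott (\cite{Sin84}). The work closest to ours is Kataoka's (\cite{Kat24a}; see \cite{Kat24b} for graphs). He proves that the alternating sum of the $\lambda$-invariants of a perfect complex over $\Zp[[T]][G]$ with $\mu=0$ is $\#G$ times that of its derived coinvariants, and he applies this to Selmer complexes. The idea of treating a whole complex, and all $p$-groups $G$ at once, is thus already there. His invariants are those of $\Zp[[T]]$-modules, so applying his theorem here would still require a descent argument and module theory to relate them to $\#H_1(M_n)$. Proposition \ref{Euler} avoids that step, and in characteristic $p$ the multiplicativity becomes immediate.

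Two other devices are classical. Measuring the homology of cyclic covers at roots of unity, as in \eqref{cyclo}, goes back to Fox (\cite{Fox56}) and underlies \cite{HMM06} and \cite{KM08}. Filtering $\Fp[G]$ by trivial modules is standard in Smith theory (cf.\ \cite{Flo52}). It is also the mechanism behind Murasugi's congruence for Alexander polynomials and its variants (\cite{Mur71}, \cite{Ell09}, \cite{IMS26}).

\section{Kida's formula for links}
\subsection{Statement and example}
\begin{thm}[Kida's formula, cf.\ \cite{Uek17}, Theorem 7.1]\label{Main}
Let $f:\wt{N}\to\wt{M}$ be an equivariant Galois morphism of $p$-power degree between branched $\Zp$-covers of \QHS. Assume that the branch link $\ol{S}$ of $f_0:N\to M$ is infinitely inert in $\wt{M}$. Put $S=f_0^{-1}(\ol{S})$, $S_n=h_n'^{-1}(S)$, and $\mca{S}=\varprojlim_n S_n$.

\noindent{\rm(1)} The link $S$ is infinitely inert in $\wt{N}$, and $f_n$ is branched exactly along $S_n$. For each component $w=(w_n)_n$ of $\mca{S}$, the branch index $e_w$ of $f_n$ along $w_n$ is independent of $n$.

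\noindent{\rm(2)} If $\mu_{\wt{M}}=0$, then $\mu_{\wt{N}}=0$ and
$$\lambda_{\wt{N}}-1=\deg(f)(\lambda_{\wt{M}}-1)+\sum_{w\subset\mca{S}}(e_w-1).$$
\end{thm}

\begin{rem}
In \cite{Uek17}, the formula is stated under the further assumption that no component of $\ol{S}$ is inert in $f_0$. This is unnecessary because inertia in $f_0$ turns into decomposition higher in the tower, as happens for primes not above $p$ in a cyclotomic $\Zp$-extension. The following example has inert components.
\end{rem}

\begin{exa}
Let $p=2$ and $M=N=S^3\subset\C^2$. Let $f_0(x,y)=(x^2,y^2)/\|(x^2,y^2)\|$, so that $G=(\Z/2\Z)^2$ and $\ol{S}=\{xy=0\}$. Let $L$ be the unknot $\{x=y\}$, and let $\tau$ be the linking number with $L$. Then $M_n=S^3$, so $\lambda_{\wt{M}}=\mu_{\wt{M}}=0$. The link $L'=\{x=\pm y\}$ is a Hopf link, and $N_n$ is a lens space with $H_1(N_n)=\Z/2^n\Z$, so $\lambda_{\wt{N}}=1$. Each of the two components of $S$ has branch index $2$, covers its image twice, and has $\tau'=2$. Hence $\mca{S}$ has four components, and the formula reads
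$$1-1=4\cdot(0-1)+4\cdot(2-1).$$
\end{exa}

\subsection{Proof (after Riemann and Hurwitz)}
\begin{proof}[Proof of Theorem \ref{Main}]
Put $d=\deg(f)=\#G$. Since $\ol{S}\cap L=\emptyset$, Subsection \ref{morphisms} applies.

(1) The map $h_n$ is unbranched near $\ol{S}$. So by \eqref{pullback}, $f_n$ is branched exactly along $S_n$, with the same indices as $f_0$. Let $K'$ be a component of $S$ over a component $K$ of $\ol{S}$. Let $e_{K'}$ be its branch index, and let $r_{K'}$ be the degree of $K'\to K$. Then $\sum_{K'\mid K}e_{K'}r_{K'}=d$, and $r_{K'}$ is a power of $p$ because it divides $d$. With compatible orientations, $\tau'(K')=r_{K'}\tau(K)\neq0$. Thus $K'$ is infinitely inert, and $c(K')=r_{K'}c(K)$.

(2) Let $\ol{s}$ and $s$ be the numbers of components of $\ol{S}_n$ and $S_n$ for $n\gg0$. Then $\mca{S}$ has $s$ components, and
\begin{equation}\label{count}
\sum_{w\subset\mca{S}}e_w=\sum_K\sum_{K'\mid K}e_{K'}r_{K'}c(K)=d\,\ol{s}.
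\end{equation}

Triangulate $M$ with $L$ and $\ol{S}$ as subcomplexes, and give $N$ the lifted triangulation, subdividing $M$ first if necessary. Consider the subcomplex $D(\ol{S})=\varprojlim C_*(\ol{S}_n;\Fp)$ of $D(\wt{M})$. Inverse limits of finite groups are exact, so $H_i(D(\ol{S}))=\varprojlim H_i(\ol{S}_n;\Fp)$. For $n\gg0$, the transition maps are bijective on $H_0$. They are zero on $H_1$, since they have degree $p$ on each circle. Hence $\chi(D(\ol{S}))=\ol{s}$. In the same way, the subcomplex $D(S)=\varprojlim C_*(S_n;\Fp)$ of $D(\wt{N})$ has $\chi(D(S))=s$.

Put $\ol{P}=D(\wt{M})/D(\ol{S})$ and $P=D(\wt{N})/D(S)$. For each simplex of $M$ not contained in $L\cup\ol{S}$, choose compatible lifts to the $N_n$. They form a basis of $P$ over $\Fp[[T]][G]$, and their images form a basis of $\ol{P}$ over $\Fp[[T]]$. So $P$ is termwise free over $\Fp[G]$, and $\Fp\otimes_{\Fp[G]}P=\ol{P}$. Since $G$ is a $p$-group, the right module $\Fp[G]$ has a composition series with $d$ factors, each equal to the trivial module $\Fp$. Tensoring it with $P$ gives a filtration of $P$ by subcomplexes with $d$ successive quotients, each isomorphic to $\ol{P}$.

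Now assume $\mu_{\wt{M}}=0$. By Proposition \ref{Euler}, $D(\wt{M})$ has finite homology. Hence so do $\ol{P}$, $P$, and $D(\wt{N})$ in turn, and $\chi(P)=d\,\chi(\ol{P})$. Proposition \ref{Euler} then shows that $\mu_{\wt{N}}=0$, and the last equality becomes
$$1-\lambda_{\wt{N}}-s=d\,(1-\lambda_{\wt{M}}-\ol{s}).$$
By \eqref{count}, $d\,\ol{s}-s=\sum_{w\subset\mca{S}}(e_w-1)$, and the formula follows.
\end{proof}

\begin{thebibliography}{HMM06}

\bibitem[Ell09]{Ell09}
R.~Elliot, \emph{Alexander polynomials of periodic knots: a homological proof and twisted extension}, arXiv:0911.2273.

\bibitem[Flo52]{Flo52}
E.~E.~Floyd, \emph{On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 138--147.

\bibitem[Fox56]{Fox56}
R.~H.~Fox, \emph{Free differential calculus. III. Subgroups}, Ann. of Math. (2) \textbf{64} (1956), 407--419.

\bibitem[Fox57]{Fox57}
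R.~H.~Fox, \emph{Covering spaces with singularities}, A symposium in honor of S.~Lefschetz, Princeton Univ. Press, 1957, 243--257.

\bibitem[HMM06]{HMM06}
J.~Hillman, D.~Matei, and M.~Morishita, \emph{Pro-$p$ link groups and $p$-homology groups}, Primes and knots, Contemp. Math. \textbf{416}, Amer. Math. Soc., 2006, 121--136.

\bibitem[IMS26]{IMS26}
K.~Ishikawa, T.~Morifuji, and M.~Suzuki, \emph{Twisted Alexander polynomials of a knot for group extensions}, arXiv:2605.13288.

\bibitem[Iwa81]{Iwa81}
K.~Iwasawa, \emph{Riemann--Hurwitz formula and $p$-adic Galois representations for number fields}, T\^ohoku Math. J. (2) \textbf{33} (1981), 263--288.

\bibitem[KM08]{KM08}
T.~Kadokami and Y.~Mizusawa, \emph{Iwasawa type formula for covers of a link in a rational homology sphere}, J. Knot Theory Ramifications \textbf{17} (2008), 1199--1221.

\bibitem[Kat24a]{Kat24a}
T.~Kataoka, \emph{Kida's formula via Selmer complexes}, arXiv:2401.07036.

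\bibitem[Kat24b]{Kat24b}
T.~Kataoka, \emph{Kida's formula for graphs with ramifications}, arXiv:2407.16934.

\bibitem[Kid80]{Kid80}
Y.~Kida, \emph{$l$-extensions of CM-fields and cyclotomic invariants}, J. Number Theory \textbf{12} (1980), 519--528.

\bibitem[Mor12]{Mor12}
M.~Morishita, \emph{Knots and primes}, Universitext, Springer, 2012.

\bibitem[Mur71]{Mur71}
K.~Murasugi, \emph{On periodic knots}, Comment. Math. Helv. \textbf{46} (1971), 162--174.

\bibitem[Sin84]{Sin84}
W.~Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. \textbf{53} (1984), 3--17.

\bibitem[Uek16]{Uek16}
J.~Ueki, \emph{On the Iwasawa $\mu$-invariants of branched $\mathbf{Z}_p$-covers}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{92} (2016), 67--72.

\bibitem[Uek17]{Uek17}
J.~Ueki, \emph{On the Iwasawa invariants for links and Kida's formula}, Internat. J. Math. \textbf{28} (2017), 1750035; arXiv:1605.09036.

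\end{thebibliography}

\end{document}
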